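\documentclass[12pt]{amsart}
\usepackage{fullpage, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\title{Renormalizability up to diffeomorphisms of quantum fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A field diffeomorphism turns a free theory into one which has the power counting of gravity and yet needs no new couplings. We prove a converse in four dimensions. A massless scalar theory with irrelevant interactions which is even in the fields, or has at most two derivatives, is either a diffeomorphism of the free theory or has infinitely many independently running couplings. The second alternative also holds for Einstein gravity coupled to a scalar.
\end{abstract}

\maketitle

\section{Introduction}
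\subsection{The problem and the results}

Kreimer and Yeats \cite{KY}, completing work of Kreimer and Velenich \cite{KV}, substituted $\phi\to\phi+a_1\phi^2+a_2\phi^3+\cdots$ in a free scalar Lagrangian and proved that all interacting amplitudes cancel. The substituted Lagrangian has two-derivative vertices of every valence, as gravity does. Power counting predicts infinitely many independent counterterms for it, and the prediction is wrong.

One would like to know how often this happens. Power counting shows that certain theories need only finitely many couplings \cite{Dyson}. For the others it shows only that infinitely many counterterms are allowed. Nor does one divergence settle the matter, since adding finitely many operators might stop the process. Kreimer has suggested that relations among Green functions could make theories with the power counting of gravity renormalizable after all \cite{Kgrav}. The question is whether a theory can escape its power counting for any reason other than a bad choice of field coordinates.

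We show that it cannot in two large classes. Take any number of real massless scalars with real interactions of dimension greater than four. Suppose that the Lagrangian is even in the fields, with any number of derivatives, or that it has at most two derivatives, with no symmetry assumed. Then exactly one of the following holds (Theorem~\ref{main}).
\begin{itemize}
\item The Lagrangian is a field diffeomorphism of the free one.
\item Infinitely many couplings run, and none of these is a polynomial in the couplings of lower dimension. No change of field coordinates or of renormalization scheme alters this.
\end{itemize}
The second class contains every sigma model, so it is the many-field version of the massless setting of \cite{KY}. For even theories we deduce a converse of Dyson's criterion, valid in arbitrary field coordinates (Corollary~\ref{dyson}).

The proof has three steps. First we show that the residues of banana graphs, the graphs with two vertices, become sums of squares in suitable kinematics. Forward scattering achieves this for operators of even dimension. In odd dimension the forward contributions cancel, and we use colliding plane waves instead. Next we locate, at tree level, the first obstruction to removing the interaction by a diffeomorphism. Finally, the leading logarithms generated by this obstruction obey a quadratic recursion built from banana residues. If the recursion stopped, the square of its last term would have nothing to cancel against.

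We then apply the argument to theories with spin, such as those of Fermi and of Euler and Heisenberg, and to gravity coupled to a scalar. The results are perturbative. One family of scalar theories remains undecided, and we describe it in the conclusion.

\subsection{Set-up and previous work}

Let $\phi=(\phi^1,\ldots,\phi^N)$ and $L_0=\frac12\partial_\mu\phi^a\partial^\mu\phi^a$. An \emph{operator} is a real polynomial in $\phi$ and its derivatives which is invariant under the proper Lorentz group, taken modulo total derivatives. If it has $n$ fields (\emph{legs}) and $D$ derivatives, then $D$ is even and its \emph{weight} is $n+D-4$. We consider formal sums
\[
L=L_0+O_1+O_2+\cdots,\qquad O_e\text{ of weight }e.
\]
Masses and renormalizable couplings may be added as further formal variables. Our statements then concern the terms of order zero in them.

A \emph{field diffeomorphism} is a substitution $\phi\to\phi+R_1+R_2+\cdots$, where $R_e$ is a local Lorentz scalar polynomial of dimension $1+e$. It may contain derivatives. An operator is \emph{redundant} if it has the form $R^a\Box\phi^a$.

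The \emph{amplitude} of an operator with $n$ legs is its Feynman vertex, with the factor $i$ removed, restricted to
\[
X_n=\{(p_1,\ldots,p_n)\in(\mathbb C^4)^n:\ p_i^2=0,\ \textstyle\sum_i p_i=0\}.
\]
It is a polynomial $A(p_1,\ldots,p_n)$ with one flavour index for each leg. It is real at real momenta and even under $p\to-p$. We usually suppress flavour indices.

In each weight $e$ choose a complement to the redundant operators, compatible with the number of legs. We recall in Section~\ref{tree} that a diffeomorphism brings $L$ to the form $L_0+\sum_e c_e$ with $c_e$ in this complement. The $c_e$ are the \emph{essential couplings}. We identify them with their amplitudes.

We use the renormalization group in the following standard form. It combines the scaling theorem of causal perturbation theory \cite{HW,BDF} with the behaviour of renormalized products under changes of the field \cite{BD}. Vertices are normal ordered, so tadpoles vanish as in \cite{KY}.

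\medskip\noindent
\textbf{(RG)} \emph{A change of the renormalization scale $\mu$ is compensated by a field diffeomorphism together with a flow of the essential couplings,
\[
\frac{dc_e}{d\tau}=\beta_e(c),\qquad \tau=-\frac{1}{2\pi}\ln\mu^2 .
\]
Here $\beta_e$ is a polynomial without constant or linear term, homogeneous of weight $e$ when $c_j$ is given weight $j$. Its quadratic part is given by the $\mu$-dependence of the graphs with two vertices. A change of scheme or of complement replaces $c_e$ by $c_e$ plus a polynomial of weight $e$ in the couplings of lower weight.}
\medskip

Invariance of the $S$-matrix under diffeomorphisms is the equivalence theorem \cite{KOS}. The combinatorial treatment of \cite{KY} was extended to interacting fields in \cite{Bal1,MY}, and Balduf \cite{Bal2} studied two-derivative scalar theories as a model for gravity. The identification of operators with on-shell polynomials is known \cite{HLMM}. Bounded growth of tree amplitudes is known to single out renormalizable theories \cite{CLT}, but this is a different condition from closure under renormalization.

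Two of our ingredients are not new. Recursions for the leading logarithms of non-renormalizable theories go back to \cite{W79,Kaz,BC}, and were used to compute many orders in particular models in \cite{KPV,KoPV}. That unitarity fixes the sign of the quadratic running of a forward amplitude is also known \cite{AHH,BHRSW,LRS}. Our contributions are the identity for colliding plane waves (Proposition~\ref{planar}), the proof that the recursion never terminates, and the resulting classification. We do not know of these in the literature.

Anselmi \cite{Ans} has constructed non-renormalizable theories with finitely many independent parameters. His relations among the couplings are singular when the marginal coupling tends to zero, so they do not conflict with our results.

\section{Banana graphs}

We begin with two facts about massless kinematics.

\begin{lemma}\label{variety}
For $n\geq4$ the equations of $X_n$ generate a prime ideal. The physical region for $2\to n-2$ scattering is Zariski dense in $X_n$.
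\end{lemma}

\begin{proof}
The differentials of the $n+4$ equations are dependent exactly when $a_ip_i=b$ for all $i$, for some $(a,b)\neq0$. Then either some $p_i$ vanishes or all $p_i$ are parallel. The first locus is a union of copies of $X_{n-1}$. The second has dimension $n+1$.

The points of $X_3$ span isotropic subspaces, so $\dim X_3=5$. By induction $\dim X_n=3n-4$, and for $n\geq 4$ the singular locus has codimension at least three. Thus $X_n$ is a complete intersection which is regular in codimension one, and so it is reduced and normal. Being a cone it is connected, and hence irreducible. The physical region is an open set of real points which contains smooth points. Such a set is Zariski dense.
\end{proof}

Write $d\Phi_k(P)$ for the phase space of $k$ massless momenta $l_1,\ldots,l_k$ with sum $P$.

\begin{lemma}\label{phase}
Let $k\geq2$ and let $F$ be a polynomial in $l_1,\ldots,l_k$. For $P$ in the open forward cone,
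\[
\int d\Phi_k(P)\,F=(P^2)^{k-2}\widehat F(P),
\]
where $\widehat F$ is a polynomial. If $F$ is homogeneous then $\widehat F$ is homogeneous of the same degree. In particular $\widehat F(0)$ is a constant multiple of $F(0)$.
\end{lemma}

\begin{proof}
The integral of a tensor product of $r$ of the $l_i$ is covariant under the orthochronous Lorentz group and homogeneous of degree $r+2k-4$ in $P$. It is therefore a linear combination of tensors with $r-2j$ factors $P$ and $j$ factors of the metric, multiplied by $(P^2)^{j+k-2}$.
\end{proof}

From now on such an integral denotes this polynomial, for all $P$.

\begin{definition}
Let $A,A'$ be amplitudes of positive weight with $n,n'\geq4$ legs, and let $k\geq 2$. For a set $S$ of $n-k$ among $n+n'-2k$ external legs put $P=\sum_{i\in S}p_i$ and
\[
I_k(S)=\frac1{k!}\int d\Phi_k(P)\,A(p_S,-l_1,\ldots,-l_k)\,A'(p_{S^c},l_1,\ldots,l_k),
\]
summed over the flavours of the $l_i$. Define
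\[
B_k(A,A')=\frac12\sum_S I_k(S),\qquad B=\sum_{k\geq2}B_k,
\]
and extend bilinearly to sums of amplitudes with different numbers of legs.
\end{definition}

The form $B$ is symmetric and adds weights. If $S$ or $S^c$ has at most one element, then $P^2=0$ and $k\geq3$, so $I_k(S)=0$ by Lemma~\ref{phase}. Hence $B(A,A')$ again has at least four legs.

\begin{lemma}\label{residue}
The quadratic part of $\beta$ is $B(c,c)$.
\end{lemma}

\begin{proof}
A graph with two vertices and one internal edge does not depend on $\mu$. A banana with $k\geq2$ edges is, away from coinciding vertices, a homogeneous product of differentiated propagators. It has no subdivergences. Its renormalized value is a polynomial times $\ln(-P^2/\mu^2-i0)$, plus a polynomial. By Cutkosky's rule its imaginary part for timelike $P$ is $\frac12I_k(S)$. So the coefficient of the logarithm is $-I_k(S)/2\pi$.

Summing over bananas, the derivative with respect to $\ln\mu^2$ is $B(c,c)/2\pi$. This is compensated by $dc/d\tau=B(c,c)$.
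\end{proof}

\subsection{Forward scattering}

\begin{prop}\label{forward}
Let $A\neq0$ be a sum of amplitudes with at least four legs, all of the same even weight $d>0$. Then the part of $B(A,A)$ with four legs is nonzero.
\end{prop}

\begin{proof}
Give legs $1,2,3,4$ the momenta $p_1,p_2,-p_1,-p_2$ and the flavours $a,b,a,b$, and let $s=2p_1\cdot p_2$. Only splittings into two pairs contribute.

For $s>0$ the splitting $12|34$ gives
\[
\sum_{k\geq 2}\frac1{k!}\int d\Phi_k(p_1+p_2)\,A_{ab}(p_1,p_2,-l_1,\ldots,-l_k)^2,
\]
because $A$ is even in the momenta. This is an invariant polynomial of degree $2d$ in $p_1,p_2$, so it equals $\sigma_{ab}s^d$ with $\sigma_{ab}\geq0$. By Lemma~\ref{variety} we can choose $a,b$ with $\sigma_{ab}>0$.

The splitting $14|23$ gives the same polynomial with $p_2$ replaced by $-p_2$, that is $\sigma_{ab}(-s)^d$.

The splitting $13|24$ has $P=0$. By Lemma~\ref{phase} only $k=2$ can contribute, and its contribution contains the factor $A(p_1,-p_1,0,0)$. This factor is an invariant polynomial of degree $d>0$ in a single null vector, so it vanishes.

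The total is $(1+(-1)^d)\sigma_{ab}s^d$, which is nonzero for even $d$.
\end{proof}

\subsection{Colliding plane waves}

For odd $d$ the two contributions above cancel. We now give a second positivity statement, which does not depend on the parity of the weight.

Fix real null vectors $e_\pm$ with $2e_+\cdot e_-=1$. Call a momentum \emph{planar} if it is a real multiple, possibly zero, of $e_+$ or of $e_-$. Given $P=\alpha e_++\gamma e_-$ and $z\in[0,1]$, put
\begin{equation}\label{param}
l_1=z\alpha e_++(1-z)\gamma e_-+l_\perp,\qquad l_2=P-l_1,\qquad l_\perp^2=-z(1-z)\alpha\gamma .
\end{equation}
Here $l_\perp$ is orthogonal to $e_\pm$ and may be complex. Both $l_1$ and $l_2$ are null.

\begin{definition}
Let $A$ have $n\geq4$ legs. For planar $q_1,\ldots,q_{n-2}$ with sum $P$, the \emph{symbol} of $A$ is
\[
\widetilde A(q;z)=A(q_1,\ldots,q_{n-2},-l_1,-l_2).
\]
We call $A$ \emph{visible} if its symbol is not identically zero.
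\end{definition}

All these momenta lie in the span of $e_+,e_-,l_\perp$, so contractions with the $\epsilon$-tensor vanish. Their scalar products are real polynomials in $z$ and the coefficients of the $q_i$. Hence $\widetilde A$ does not depend on the direction of $l_\perp$. It is real for \emph{both} signs of $\alpha\gamma$, and it is even under $q\to-q$.

A \emph{planar field} is a finite real sum $\phi(x)=\sum_q\phi_qe^{iq\cdot x}$ over planar momenta. It consists of two plane waves running against each other. For such a field set
\begin{align*}
\langle A\rangle_\phi&=\frac1{n!}\sum_{q_1+\cdots+q_n=0}A(q_1,\ldots,q_n)\,\phi_{q_1}\cdots\phi_{q_n},\\
J_A(x,z)&=\frac1{(n-2)!}\sum_{q_1,\ldots,q_{n-2}}\widetilde A(q;z)\,\phi_{q_1}\cdots\phi_{q_{n-2}}\,e^{i(q_1+\cdots+q_{n-2})\cdot x}.
\end{align*}
The flavours of $l_1,l_2$ remain free, so $J_A$ is an $N\times N$ matrix. It is real because $\widetilde A$ is real and even. We write $\operatorname{Mean}_x$ for the constant term of a trigonometric polynomial in $x$.

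\begin{prop}\label{planar}
For every planar field,
\begin{equation}\label{square}
\langle B_2(A,A')\rangle_\phi=\frac1{32\pi}\int_0^1dz\,\operatorname{Mean}_x\operatorname{tr}\bigl(J_A(x,z)\,J_{A'}(x,z)^{T}\bigr).
\end{equation}
Moreover:
\begin{enumerate}
\item If $A$ is visible, then $\langle B_2(A,A)\rangle_\phi>0$ for some planar $\phi$.
\item If $A$ is not visible, then $J_A=0$ and $\langle A\rangle_\phi=0$ for every planar $\phi$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\alpha,\gamma>0$, formula \eqref{param} parametrizes two-particle phase space. The measure is $dz/8\pi$ times the normalized measure on the direction of $l_\perp$. Both the phase space integral of a polynomial and its integral in this parametrization are polynomials in $\alpha,\gamma$. They therefore agree for all $\alpha,\gamma$.

The momenta entering $A'$ through its external legs add up to $-P$. The vectors $-l_1,-l_2$ are given by \eqref{param} for $-P$, with the same $z$. So for planar external momenta
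\[
I_2(S)=\frac1{16\pi}\int_0^1dz\,\operatorname{tr}\bigl(\widetilde A(q_S;z)\,\widetilde{A'}(q_{S^c};z)^T\bigr).
\]
This holds whether $P$ is timelike, spacelike or null. Contract with the $\phi_q$ and sum over the $\binom{n+n'-4}{n-2}$ choices of $S$. The result is \eqref{square}.

For (1), choose $q$ and $z\in(0,1)$ with $\widetilde A(q;z)\neq0$. Let $\phi$ contain the momenta $\pm q_i$, with indeterminate coefficients. The symbol is symmetric in the external legs, so $J_A(0,z)$ is a nonzero polynomial in the real and imaginary parts of these coefficients. Choose them so that it does not vanish. The right side of \eqref{square} is then the integral of a nonzero sum of squares.

For (2), $J_A=0$ by definition. Suppose that $A(q_1,\ldots,q_n)\neq0$ at planar momenta. We show that $A$ is visible. If $A$ has degree zero, its symbol is the same nonzero constant. Otherwise the $q_i$ include a nonzero multiple of $e_+$ and a nonzero multiple of $e_-$, since if not, all invariants would vanish. Take these two as $-l_2$ and $-l_1$. Momentum conservation gives \eqref{param} with $z=0$, so the symbol is nonzero.
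\end{proof}

\section{Tree-level amplitudes}\label{tree}

The first two statements of this section are known \cite{KOS,HLMM}. We include the short proofs to fix exactly what is used.

\begin{lemma}\label{redundant}
An operator of positive weight is redundant if and only if its amplitude vanishes. Every such operator with at most three legs is redundant.
\end{lemma}

\begin{proof}
Operators with $n$ legs correspond to symmetric Lorentz invariant polynomials on the hyperplane $\sum p_i=0$. The redundant ones are those in the ideal generated by the $p_i^2$. Indeed, the coefficients of the $p_i^2$ can be made invariant and symmetric by complete reducibility.

For $n\geq4$, Lemma~\ref{variety} says that this ideal consists of the polynomials vanishing on $X_n$. For $n\leq3$ every invariant is a polynomial in the $p_i^2$, and positive weight excludes a constant term.
\end{proof}

\begin{prop}\label{normal}
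Every $L$ is related by a field diffeomorphism to some $L_0+\sum_ec_e$. It is a diffeomorphism of $L_0$ if and only if all $c_e$ vanish. If $L$ is even in $\phi$, the $c_e$ can be taken even, and then only even weights occur.
\end{prop}

\begin{proof}
The substitution $\phi\to\phi+R_e$ changes the term of weight $e$ by $-R_e^a\Box\phi^a$ and leaves the lower weights alone. So the redundant parts can be removed one weight at a time. If $L$ is even we can take each $R_e$ odd, and $n+D-4$ is even whenever $n$ is.

Suppose that $c_d$ is the first nonzero coupling. Then it is the whole weight $d$ part of the tree amplitudes, and it is nonzero as an amplitude by Lemma~\ref{redundant}. Tree amplitudes are invariant under diffeomorphisms and vanish for $L_0$. So $L$ is not a diffeomorphism of $L_0$.
\end{proof}

We call the first nonzero $c_d$ the \emph{leading coupling}. Its component with the largest number of legs is its \emph{top component}.

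\begin{lemma}\label{twoder}
Let
\[
L=\tfrac12g_{ab}(\phi)\,\partial_\mu\phi^a\partial^\mu\phi^b-V(\phi),\qquad g_{ab}(0)=\delta_{ab},\quad V=O(\phi^5).
\]
If $L$ is not a diffeomorphism of $L_0$, then the top component of its leading coupling is visible.
\end{lemma}

\begin{proof}
The first term of $L-L_0$ has the form $\frac12h_{ab}\partial_\mu\phi^a\partial^\mu\phi^b-v$, where $h$ and $v$ are homogeneous polynomials of degrees $e$ and $e+4$.

Suppose that $v=0$ and that the linearized curvature of $h$ vanishes. Then $h_{ab}=\partial_a\xi_b+\partial_b\xi_a$ for a polynomial vector field $\xi$. The point transformation $\phi\to\phi-\xi$ removes this term and preserves the form of $L$. We repeat this step. Since $L$ is not a diffeomorphism of $L_0$, we reach a weight at which $v$ or the linearized curvature is nonzero.

If $v\neq0$, it is the top component and its symbol is a nonzero constant. If $v=0$, the term has $n=e+2\geq4$ legs. Give $n-4$ of them zero momentum and contract their flavours with a constant $\phi_0$. Denote the flavours of the other four legs by $1,2,3,4$. Up to a nonzero factor the amplitude becomes
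\[
s\,(h_{12,34}+h_{34,12})+t\,(h_{13,24}+h_{24,13})+u\,(h_{14,23}+h_{23,14}),
\]
evaluated at $\phi_0$. Here commas denote derivatives, and $s,t,u$ are the invariants of the splittings $12|34$, $13|24$, $14|23$.

This vanishes for all $s+t+u=0$ only if the three brackets agree. Their differences are twice the components of the linearized curvature, so for some $\phi_0$ and some flavours it does not vanish. Finally, take $p_1$ along $e_+$ and $p_2$ along $e_-$. Then \eqref{param} sweeps out all scattering angles, so the symbol is nonzero.
\end{proof}

\section{All loop order results}

\subsection{Leading logarithms}

Let $L$ have leading coupling $c_d$, and let $c(\tau)$ be the solution of (RG) which starts at the essential couplings of $L$.

\begin{lemma}\label{logs}
We have $c_e(\tau)=0$ for $e<d$. For $e\geq d$, $c_e(\tau)$ is a polynomial of degree at most $e/d-1$. Let $\ell_k$ be the coefficient of $\tau^{k-1}$ in $c_{kd}(\tau)$. Then
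\begin{equation}\label{rec}
\ell_1=c_d,\qquad (k-1)\,\ell_k=\sum_{i+j=k}B(\ell_i,\ell_j)\quad(k\geq2).
\end{equation}
The $\ell_k$ do not depend on the scheme, on the field coordinates, or on the initial values of the couplings of weight greater than $d$.
\end{lemma}

\begin{proof}
Use induction on $e$. A monomial of $\beta_e$ has $r\geq2$ factors, whose weights add up to $e$. Along the flow its degree in $\tau$ is at most $e/d-r$. After integration its degree is at most $e/d-r+1$. This reaches $e/d-1$ only for $r=2$, and only through the highest possible power of $\tau$ in both factors. The constant of integration reaches it only for $e=d$. Lemma~\ref{residue} now gives \eqref{rec}.

A change of scheme or of field coordinates adds to $c_{kd}$ monomials with at least two factors. These have degree at most $k-2$, so they do not affect $\ell_k$.
\end{proof}

For example, take one field with $c_4=g\,\Pi$, where $\Pi=(s^2+t^2+u^2)/2$. The $s$-channel banana is
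\[
\frac{g^2}{16\pi}\Bigl(\frac7{10}s^4-\frac1{30}s^2tu\Bigr).
\]
Adding the other two channels gives $\ell_2=7g^2\Pi^2/80\pi$.

The sum in \eqref{rec} contains cross terms of either sign, so we cannot expect each $\ell_k$ to be positive in any sense. The next two propositions use the one equation in which a gap in the sequence would leave only a square.

\begin{prop}\label{even}
Let $d$ be even and $\ell_K\neq0$. Then $\ell_k\neq0$ for some $k$ with $K<k\leq2K$.
\end{prop}

\begin{proof}
Otherwise \eqref{rec} for $k=2K$ reads $0=B(\ell_K,\ell_K)$. The weight $Kd$ is even, so this contradicts Proposition~\ref{forward}.
\end{proof}

Now let $d$ be arbitrary, and let the top component of $c_d$ have $n$ legs. A banana with $j$ edges uses up $2j\geq4$ legs. By induction $\ell_k$ has at most $k(n-4)+4$ legs. Let $\lambda_k$ be its component with exactly this many. Only bananas with two edges contribute to it, so
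\begin{equation}\label{toprec}
(k-1)\,\lambda_k=\sum_{i+j=k}B_2(\lambda_i,\lambda_j).
\end{equation}

\begin{prop}\label{visible}
If $\lambda_K$ is visible, then $\lambda_k$ is visible for some $k$ with $K<k\leq2K$.
\end{prop}

\begin{proof}
Suppose not. By Proposition~\ref{planar}(1), choose a planar field with $\langle B_2(\lambda_K,\lambda_K)\rangle_\phi>0$. Apply $\langle\,\cdot\,\rangle_\phi$ to \eqref{toprec} for $k=2K$.

The left side vanishes by Proposition~\ref{planar}(2). On the right, every pair other than $(K,K)$ has an index strictly between $K$ and $2K$. The corresponding matrix $J$ is zero, so that term vanishes by \eqref{square}. The remaining term is positive, a contradiction.
\end{proof}

\subsection{The dichotomy}

\begin{thm}\label{main}
Let $L$ be a theory of real massless scalars in four dimensions whose interactions have dimension greater than four. Assume that $L$ is even in $\phi$, or that each of its terms has at most two derivatives. Then exactly one of the following holds.
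\begin{enumerate}
\item $L$ is a field diffeomorphism of $L_0$, and all essential couplings vanish at all scales.
\item There are $d>0$ and integers $1=k_1<k_2<\cdots$, with $k_{j+1}\leq2k_j$, such that $c_{k_jd}(\tau)$ has degree exactly $k_j-1$ in every scheme and in all field coordinates. Along the flow, $c_{k_jd}$ is not equal to any polynomial of weight $k_jd$ in the couplings of lower weight.
\end{enumerate}
More generally, (2) holds for every $L$ whose leading coupling has even weight or a visible top component.
\end{thm}

\begin{proof}
If all essential couplings vanish, (1) holds by Proposition~\ref{normal} and $\beta(0)=0$. Otherwise $L$ is not a diffeomorphism of $L_0$, and it has a leading coupling $c_d$. If $L$ is even, then $d$ is even by Proposition~\ref{normal}. If $L$ has at most two derivatives, then $\lambda_1$ is visible by Lemma~\ref{twoder}.

Iterating Proposition~\ref{even} or Proposition~\ref{visible} produces the $k_j$, with $\ell_{k_j}\neq0$. Lemma~\ref{logs} gives the statement about degrees. It also shows that a polynomial of weight $kd$ in couplings of lower weight has degree at most $k-2$ in $\tau$. This proves the last assertion of (2).
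\end{proof}

So in case (2) no regular relations among the couplings, whatever their algebraic origin, can express all of them through finitely many. In particular, a sigma model whose metric is not formally flat has infinitely many independently running couplings, to whatever order its curvature vanishes at the vacuum.

\subsection{Families of Lagrangians}

Renormalizability is usually stated for a linear family of Lagrangians in some fixed field coordinates. Let $\mathcal W$ be a linear space of operators of positive weight. Assume that it is spanned by operators homogeneous in $n$ and $D$, and allow formal series in the weight. Call $\mathcal W$ \emph{closed} if the flow starting from any member of $L_0+\mathcal W$ consists of essential couplings of members of $L_0+\mathcal W$. Thus counterterms may leave $\mathcal W$, provided that a diffeomorphism brings them back.

\begin{cor}\label{dyson}
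Suppose that $\mathcal W$ is closed, that its operators are even in $\phi$, and that their number of derivatives is bounded. The number of legs may be unbounded. Then every member of $L_0+\mathcal W$ is a field diffeomorphism of $L_0$.
\end{cor}

\begin{proof}
An even Lagrangian has no cubic vertices. Its four-point tree amplitude is therefore the amplitude of its quartic terms. By invariance under diffeomorphisms, this is also the sum of its essential couplings with four legs.

Suppose that some member has a leading coupling. By Proposition~\ref{forward}, $\ell_2$ has a nonzero part with four legs. Since $\mathcal W$ is closed, it contains a homogeneous quartic operator with nonzero amplitude. Choose such an operator $O$ with the largest possible number $D>0$ of derivatives.

Now apply Proposition~\ref{forward} to $L_0+O$, whose leading coupling has weight $D$. Its flow has a nonzero essential coupling with four legs and $2D$ derivatives. So $\mathcal W$ contains a quartic operator with nonzero amplitude and $2D$ derivatives. This contradicts the choice of $O$.
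\end{proof}

For instance, a closed family of even Lagrangians with finitely many terms can contain operators of dimension greater than four only if they are redundant. This is the converse of Dyson's criterion.

\section{Spin and gravity}

In this section we use the analogues of (RG) for fields with spin, together with the standard on-shell facts cited below.

\subsection{Fields with spin}

Consider free massless scalars, fermions and photons. Perturb them by Hermitian operators of dimension greater than four, built from the scalars, the spinors and the field strengths.

\begin{thm}\label{spin}
If the leading coupling has even weight, and all its components have at least four legs, then alternative (2) of Theorem~\ref{main} holds.
\end{thm}

\begin{proof}
The spin sums on the cut edges are polynomials in the $l_i$. So Lemmas~\ref{phase} and~\ref{residue} hold as before, and $B$ preserves the property of having at least four legs. Lemma~\ref{logs} is unchanged. It remains to check Proposition~\ref{forward}.

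Take the forward amplitude for two particle states $a,b$. By the optical theorem the splitting $12|34$ gives $\sigma_{ab}s^d$, where $\sigma_{ab}\geq0$ is the phase space integral of $|A|^2$. It is positive for some $a,b$. Forward crossing holds without a sign for particles of any spin \cite{Bel}. So the splitting $14|23$ gives $\sigma_{a\bar b}(-s)^d$, where $\bar b$ is the conjugate state.

For the splitting $13|24$ only $k=2$ and $l_1=l_2=0$ can contribute. If a cut particle has spin, its spin sum vanishes there. If both are scalars, the first vertex is a diagonal one-particle matrix element. This is a Lorentz invariant function of $p_1$, homogeneous of degree $d>0$, and so it vanishes. The total is $(\sigma_{ab}+\sigma_{a\bar b})s^d\neq0$.
\end{proof}

This covers every four-fermion theory, the Euler--Heisenberg and Born--Infeld theories, and all their extensions by operators of higher dimension.

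\subsection{Gravity coupled to a scalar}

Consider Einstein gravity minimally coupled to one real massless scalar, with zero cosmological constant. Admit all counterterms compatible with general covariance, with shifts of $\phi$, and with $\phi\to-\phi$. They suffice to renormalize the theory \cite{GW}. As in \cite{BCDE}, we measure divergences by the $\mu$-dependence of the four-dimensional amplitudes.

Let $c_w$ now denote the essential couplings with $2w+2$ derivatives. An $L$-loop graph with vertices $c_{w_i}$ contributes to the running of $c_w$ for $w=L+\sum w_i$. The induction in Lemma~\ref{logs} shows that $c_w(\tau)$ has degree at most $w$. Let $\ell_w$ be the coefficient of $\tau^w$, the leading logarithm at $w$ loops. Then $w\ell_w$ is the one-loop beta function of $c_w$, evaluated at the couplings $\ell_1,\ldots,\ell_{w-1}$.

\begin{thm}\label{gravity}
In Einstein gravity coupled to a massless scalar, $\ell_w\neq0$ for infinitely many loop orders $w$. There is such an order in every interval $W<w\leq2W+1$, $W\geq1$.
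\end{thm}

\begin{proof}
We use the following facts \cite{DN,BHRSW}. The one-loop ultraviolet divergence of a four-point amplitude is the sum of its bubble coefficients, which are determined by its two-particle cuts. Its infrared divergence is proportional to the tree amplitude with the same couplings.

We first show that no $\ell_w$ contains a three-point coupling. Three-point amplitudes are fixed by the helicities. Apart from the minimal couplings, the candidates are $\phi$ times the square of the Weyl tensor, which is odd in $\phi$, and the cube of the Weyl tensor, which has $w=2$. The latter is detected by the four-graviton amplitude with equal helicities. The only essential coupling with $w=1$ is $(\partial\phi)^4$, and it does not contribute to any four-point tree with two external gravitons. So the one-loop four-graviton amplitude with this coupling inserted has no cuts. Hence $\ell_2$ contains no three-point coupling.

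Let $f_w$, for $w\geq1$, be the collection of tree amplitudes $\phi\phi\to XY$ with $2w+2$ powers of momentum, computed from the couplings $\ell$. Here $X,Y$ are scalars or gravitons. By the last paragraph $f_w$ is a contact amplitude, linear in $\ell_w$. We have $f_1\neq0$ by the one-loop divergence of 't~Hooft and Veltman \cite{tHV}.

Suppose that $f_W\neq0$ but $f_w=0$ for $W<w\leq2W+1$. Consider the one-loop four-scalar amplitude which determines the four-scalar part of $\ell_{2W+1}$. Each of its cuts is a product $f_if_j$ with $i+j=2W$, where $f_0$ denotes the Einstein trees. Only $f_Wf_W$ survives. There is no infrared divergence, because $f_{2W}=0$.

Evaluate the sum of the bubble coefficients in the forward direction. As in Theorem~\ref{spin}, it is a positive multiple of $s^{2W+2}+(-s)^{2W+2}$. So $f_{2W+1}\neq0$, a contradiction.

Thus $f_W\neq0$ implies $f_w\neq 0$ for some $w$ with $W<w\leq2W+1$. For an arbitrary $W\geq 1$, apply this to the largest $W'\leq W$ with $f_{W'}\neq0$.
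\end{proof}

\section{Conclusion}

We list what has been shown and what has not.
\begin{itemize}
\item[1.] Among massless scalar theories with irrelevant interactions which are even or have at most two derivatives, the cancellation found in \cite{KV,KY} is the only way to avoid infinitely many independently running couplings.
\item[2.] For even theories, allowing field diffeomorphisms produces no new interacting families which are closed under renormalization and have a bounded number of derivatives. Power counting is sharp once redundant operators are discarded.
\item[3.] The leading logarithms also fail to terminate for the theories with spin in Theorem~\ref{spin}, and for gravity coupled to a scalar. Our argument does not apply to pure gravity or pure supergravity, which are finite at one loop.
\item[4.] We have not proved the dichotomy for all scalar theories. The remaining case is a leading coupling of odd weight whose top component is not visible, such as a Wess--Zumino term without the accompanying sigma model. By the proof of Proposition~\ref{even}, this case would follow if $B(A,A)\neq0$ for every real $A\neq0$ of odd weight. We expect this to be true, but we have no proof.
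\end{itemize}

\end{document}
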